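\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMM}{\textsc{mmm}}
\newcommand{\UGC}{\textsc{ugc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Inf}{\operatorname{Inf}}

\title{A Short Proof of Tight Hardness for Minimum Maximal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudycz, Lewandowski and Marcinkowski proved that, under the Unique Games
Conjecture, \emph{Minimum Maximal Matching} is hard to approximate within any
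constant below 2. We give a short proof of their theorem. Our reduction produces
an unweighted graph in one step, and the small maximal matching is given by a
one-line formula. No weights, fractional matchings, Hamiltonian cycles or
rounding are needed.

We also prove soundness directly from Friedgut's junta theorem, instead of
quoting the analysis of the Khot--Regev graph.
\end{abstract}

\section{Introduction}

A matching is \emph{maximal} when the vertices it leaves unmatched form an
independent set. In \emph{Minimum Maximal Matching} (\MMM{}) we are given an
unweighted graph and look for a maximal matching with the fewest edges. The sizes
of any two maximal matchings differ by a factor of at most 2, so the greedy
algorithm is a 2-approximation. This note is about why that factor is the best
possible.

\subsection{Related Work}

NP-hardness of \MMM{} is due to Yannakakis and Gavril~\cite{YG80}, who also showed
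its equivalence with \emph{Minimum Edge Dominating Set}. Chleb\'{\i}k and
Chleb\'{\i}kov\'{a}~\cite{CC06} ruled out ratios below \(\frac76\) unless
\(\mathrm{P}=\mathrm{NP}\), and Escoffier, Monnot, Paschos and Xiao~\cite{EMPX15}
raised the bound to \(1.18\). Under the Unique Games Conjecture, ratios below
\(\frac32\) were excluded in~\cite{SV12,EMPX15}.

The tight bound was obtained by Dudycz, Lewandowski and
Marcinkowski~\cite{DLM19}, on top of the Vertex Cover reduction of Khot and
Regev~\cite{KR08}. Theirs is the closest work to ours, and the only earlier proof
from the Unique Games Conjecture that we know of. Dudycz, Manurangsi and
Marcinkowski~\cite{DMM21} later extended the bound to bipartite graphs, starting
from stronger variants of the conjecture.

\subsection{Unique Games Conjecture}

The Unique Games Conjecture (\UGC{}) of Khot~\cite{Khot02} says that almost
satisfiable systems of permutation constraints are NP-hard to tell from systems in
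which almost nothing can be satisfied. Recent preprints by OpenAI present a proof
of the conjecture~\cite{OAI26a} and a direct proof of factor-2 hardness for Vertex
Cover~\cite{OAI26b}. We use neither, and we state the result in its original form.
Combined with~\cite{OAI26a}, it becomes unconditional.

\begin{theorem}[\cite{DLM19}]\label{thm:main}
If \UGC{} holds, then for every constant \(\alpha<2\) it is NP-hard to approximate
\MMM{} in unweighted graphs within factor \(\alpha\).
\end{theorem}

As in~\cite{DLM19}, the same instances settle \emph{Total Vertex Cover}, which
asks for a smallest vertex cover that induces no isolated vertex.

\begin{corollary}[\cite{DLM19}]\label{cor:tvc}
If \UGC{} holds, then for every constant \(\alpha<2\) it is NP-hard to approximate
Total Vertex Cover within factor \(\alpha\).
\end{corollary}

\subsection{Obtaining a Simpler Proof}

Hardness of Vertex Cover is not enough for Theorem~\ref{thm:main}, because the
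small cover must also carry a perfect matching. In the Khot--Regev graph each
variable has a cloud of vertices, one for every set of colours, weighted with a
bias \(p\) slightly below \(\frac12\). The idea of~\cite{DLM19}, which we keep, is
to join disjoint sets within a cloud and to pair each set with its complement,
leaving the correct colour out of both.

The paired sets have different weights, so the pairing breaks when weights are
replaced by copies. Most of the proof in~\cite{DLM19} repairs this. It builds a
fractional matching out of three parts, using Hamiltonian cycles in bipartite
Kneser graphs~\cite{MS17} (a cruder substitute is mentioned in a footnote). It
then rounds the weights and turns the fractional matching into an integral one.

We pair \emph{words} instead of sets. A vertex holds one letter of
\(\mathbb{Z}_{2m}\) for each colour. The letters \(1,\dots,m-1\) mean
``present'' and all others mean ``absent'', which produces the bias without
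weights. Adding \(m\) to a letter acts almost like complementation: the exceptions
are \(0\) and \(m\), which are exchanged and stay absent. Unlike complementation
of weighted sets, it is a bijection between objects of equal weight, so there is
nothing to repair.

Simulating a biased bit by a larger uniform alphabet is a standard device (see,
e.g.,~\cite{Keller}), and clouds of words appear in~\cite{DMR09}. Our contribution
is the observation that this representation makes the matching explicit. Our
soundness proof follows the plan of Dinur and Safra~\cite{DS05} and of~\cite{KR08}:
pass to monotone families, approximate them by juntas, and use the junta
coordinates as lists. We finish it with a coupling of disjoint random sets, a
familiar tool for intersecting families (cf.~\cite{DF09}), for which we claim no
novelty.

\section{Ingredients of the Khot--Regev Reduction}

We need the same form of \UGC{} as~\cite{DLM19}, and two textbook facts about
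Boolean functions. Nothing else is quoted in the proof.

\subsection{The Conjecture with Lists}

An instance \(\Phi\) consists of a set \(X\) of variables, a set \(R\) of colours,
and a collection of constraints \((x,y,\pi)\). Here \(x,y\in X\) are
distinct\footnote{Forbidding loops loses nothing. Take \(k\geq 2/\eps\) copies of
each variable and impose each constraint on all pairs of distinct copies of its
ends. This preserves \textsc{yes} instances. If a \(t\)-labelling is consistent on
an \(\eps\) fraction of the copies, then an \(\eps/2\) fraction of the original
variables have two such copies, and merging their two lists gives a consistent
\(2t\)-labelling.} and \(\pi\) is a permutation of \(R\). A \emph{\(t\)-labelling}
gives each variable \(x\) a list \(L(x)\subseteq R\) of at most \(t\) colours. It
is \emph{consistent on} \(X_0\subseteq X\) if \(\pi(L(x))\cap L(y)\neq\emptyset\)
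for every constraint \((x,y,\pi)\) with \(x,y\in X_0\).

Khot and Regev~\cite[Section~3]{KR08} derived the following statement from Khot's
original conjecture.

\begin{conjecture}[\UGC{}, Khot--Regev form]\label{conj:ugc}
For all \(\eps>0\) and \(t\in\mathbb{N}\) there is a finite set \(R\) such that the
following instances with colour set \(R\) are NP-hard to tell apart.
\begin{itemize}
\item (\textsc{yes} instance) There are a set \(X_0\subseteq X\) with
\(|X_0|\geq(1-\eps)|X|\) and colours \(r_x\in R\) such that \(\pi(r_x)=r_y\) for
every constraint \((x,y,\pi)\) with \(x,y\in X_0\).
\item (\textsc{no} instance) No \(t\)-labelling is consistent on a set of
\(\eps|X|\) or more variables.
\end{itemize}
\end{conjecture}

With a single colour there would be no \textsc{no} instances, so \(|R|\geq2\).

\subsection{Biased Measures and Juntas}

Let \(\mu_q\) be the distribution of a random subset of \(R\) that contains each
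colour independently with probability \(q\). A family \(\cF\subseteq2^R\) is
\emph{monotone} if it is closed under taking supersets. It is a \emph{junta on}
\(L\subseteq R\) if membership of a set \(T\) in \(\cF\) depends only on
\(T\cap L\). Its \emph{total influence} is
\[
  \Inf_q(\cF)=\sum_{i\in R}\ \Pr_{T\sim\mu_q}
  \big[\text{exactly one of } T\cup\{i\},\ T\setminus\{i\}\text{ is in }\cF\big].
\]

\begin{lemma}[Margulis--Russo formula; see {\cite[Section~8.4]{OD14}}]\label{lem:russo}
If \(\cF\) is monotone, then \(\frac{d}{dq}\mu_q(\cF)=\Inf_q(\cF)\).
\end{lemma}

\begin{theorem}[Friedgut~\cite{Fri98}; see {\cite[Section~10.3]{OD14}}]\label{thm:friedgut}
For all \(K,\eta>0\) there is an integer \(t(K,\eta)\), independent of \(R\), with
the following property. If \(q\in[\frac14,\frac12]\) and \(\Inf_q(\cF)\leq K\),
then \(\mu_q(\cF\,\triangle\,\cJ)\leq\eta\) for some junta \(\cJ\) on a set of at
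most \(t(K,\eta)\) colours.
\end{theorem}

\subsection{Notation}

Fix an integer \(m\geq2\) and put
\[
  \eps=\frac1{2m},\qquad p=\frac12-\eps,\qquad
  \eta=\frac{\eps^2}{10},\qquad t=t(1/\eps,\eta).
\]
Let \(\Phi\) be an instance from Conjecture~\ref{conj:ugc} for these \(\eps\) and
\(t\). A \emph{word} \(a\in\mathbb{Z}_{2m}^R\) represents the set
\[
  S(a)=\big\{i\in R \ \big|\ a_i\in\{1,\dots,m-1\}\big\}.
\]
If \(a\) is uniformly random, then \(S(a)\) has distribution \(\mu_p\).

\section{Unweighted MMM}

\begin{definition}
The graph \(G\) has vertex set \(V=X\times\mathbb{Z}_{2m}^R\), and \(n=|V|\). The
vertices with first coordinate \(x\) form the \emph{cloud} of \(x\). We join two
distinct vertices \((x,a)\) and \((y,b)\) if
\begin{itemize}
\item \(x=y\) and \(S(a)\cap S(b)=\emptyset\), or
\item \(\pi(S(a))\cap S(b)=\emptyset\) for some constraint \((x,y,\pi)\).
\end{itemize}
\end{definition}

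Since \(m\) and \(|R|\) are constants, \(G\) can be built in polynomial time. Two
lemmas describe the gap.

\begin{lemma}[Completeness]\label{lem:yes}
If \(\Phi\) is a \textsc{yes} instance, then \(G\) has a maximal matching with at
most \((\frac14+\eps)n\) edges.
\end{lemma}

\begin{lemma}[Soundness]\label{lem:no}
If \(\Phi\) is a \textsc{no} instance, then every independent set of \(G\) has
fewer than \(2\eps n\) vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vertices missed by a maximal matching are independent. So in the \textsc{no}
case every maximal matching has more than \((\frac12-\eps)n\) edges, while in the
\textsc{yes} case some maximal matching has at most \((\frac14+\eps)n\). For large
\(m\) we have \(\alpha(\frac14+\eps)<\frac12-\eps\), and then an
\(\alpha\)-approximation separates the two cases.
\end{proof}

\subsection{Proving Lemma~\ref{lem:yes}}

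\begin{proof}
Take \(X_0\) and the colours \(r_x\) from Conjecture~\ref{conj:ugc}, and let
\[
  I=\big\{(x,a)\ \big|\ x\in X_0,\ r_x\in S(a)\big\}.
\]
This set is independent. Indeed, for \((x,a),(y,b)\in I\), the colour \(r_y\) lies
in \(S(a)\cap S(b)\) if \(x=y\), and in \(\pi(S(a))\cap S(b)\) if \((x,y,\pi)\) is a
constraint. Moreover, \(|I|\geq(1-\eps)pn\geq(\frac12-2\eps)n\).

Pair each vertex \((x,a)\notin I\) with \((x,a')\), where
\[
  a'_i=\begin{cases}
    a_i & \text{if } x\in X_0 \text{ and } i=r_x,\\
    a_i+m \pmod{2m} & \text{otherwise.}
  \end{cases}
\]
Then \((a')'=a\), and \(a'\neq a\) because \(|R|\geq2\). Also \((x,a')\notin I\),
since for \(x\in X_0\) the letter at \(r_x\) is unchanged. We have therefore split
\(V\setminus I\) into pairs.

Every pair is an edge. The letters \(a_i\) and \(a_i+m\) never both lie in
\(\{1,\dots,m-1\}\), and for \(x\in X_0\) the colour \(r_x\) is not in \(S(a)\).
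Hence \(S(a)\cap S(a')=\emptyset\).

The resulting matching misses exactly the independent set \(I\), so it is maximal.
It has \((n-|I|)/2\leq(\frac14+\eps)n\) edges.
\end{proof}

\subsection{Proving Lemma~\ref{lem:no}}

A reader who accepts the soundness of the Khot--Regev graph, as~\cite{DLM19} does,
may skip this subsection and take \(t\) from~\cite{KR08}. The map
\((x,a)\mapsto(x,S(a))\) sends an independent set of density \(\delta\) in \(G\) to
an independent set of weight at least \(\delta\) in that graph. We give a direct
proof because it is short.

\begin{proof}
Suppose that \(I\) is independent and \(|I|\geq2\eps n\). Let \(X_0\) be the set of
variables that have at least an \(\eps\) fraction of their cloud in \(I\). The
other clouds contribute at most \(\eps n\) vertices to \(I\), so
\(|X_0|\geq\eps|X|\). We will find a \(t\)-labelling consistent on \(X_0\).

\emph{The lists.} For \(x\in X_0\), the family
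\[
  \cF_x=\big\{T\subseteq R\ \big|\ T\supseteq S(a)\text{ for some }(x,a)\in I\big\}
\]
is monotone and has \(\mu_p(\cF_x)\geq\eps\). The function \(q\mapsto\mu_q(\cF_x)\)
is nondecreasing and grows by at most 1 on the interval \([p,\frac12]\) of length
\(\eps\). By the mean value theorem and Lemma~\ref{lem:russo}, some
\(q_x\in[p,\frac12]\) has \(\Inf_{q_x}(\cF_x)\leq1/\eps\).
Theorem~\ref{thm:friedgut} now gives a junta \(\cJ_x\) on a set \(L(x)\) of at most
\(t\) colours, with
\[
  \mu_{q_x}(\cF_x\,\triangle\,\cJ_x)\leq\eta
  \qquad\text{and hence}\qquad
  \mu_{q_x}(\cJ_x)\geq\eps-\eta\geq\eps/2 .
\]
The lists of variables outside \(X_0\) do not matter.

\emph{Consistency.} Suppose that a constraint \((x,y,\pi)\) with \(x,y\in X_0\) has
\(\pi(L(x))\cap L(y)=\emptyset\). Draw independent uniform numbers
\(u_i\in[0,1]\) for \(i\in R\), and set
\[
  A=\{\,i\mid u_i<q_x\,\},\qquad B=\{\,\pi(i)\mid u_i>1-q_y\,\}.
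\]
Then \(A\sim\mu_{q_x}\) and \(B\sim\mu_{q_y}\). Since \(q_x,q_y\leq\frac12\), we
always have \(\pi(A)\cap B=\emptyset\). The event \(A\in\cJ_x\) depends only on the
\(u_i\) with \(i\in L(x)\), and the event \(B\in\cJ_y\) only on those with
\(\pi(i)\in L(y)\). These index sets are disjoint, so the events are independent
and
\[
  \Pr\big[A\in\cF_x \text{ and } B\in\cF_y\big]
  \ \geq\ \mu_{q_x}(\cJ_x)\,\mu_{q_y}(\cJ_y)-2\eta
  \ \geq\ \frac{\eps^2}{4}-\frac{\eps^2}{5}\ >\ 0 .
\]
Fix such an outcome. There are \((x,a),(y,b)\in I\) with \(S(a)\subseteq A\) and
\(S(b)\subseteq B\). Then \(\pi(S(a))\cap S(b)=\emptyset\), so these two vertices
of \(I\) are adjacent, a contradiction.

Thus \(L\) is consistent on \(X_0\), and \(\Phi\) is not a \textsc{no} instance.
\end{proof}

\subsection{Hardness of Total Vertex Cover}

\begin{proof}[Proof of Corollary~\ref{cor:tvc}]
In the \textsc{yes} case, the endpoints of the matching from Lemma~\ref{lem:yes}
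form a total vertex cover of size at most \((\frac12+2\eps)n\). In the \textsc{no}
case, Lemma~\ref{lem:no} shows that every vertex cover has more than
\((1-2\eps)n\) vertices. The ratio tends to 2 as \(m\) grows.
\end{proof}

\section{Conclusion}

Once the sets in the Khot--Regev reduction are written as words, the intended
vertex cover has an explicit perfect matching, and the passage from weighted to
unweighted graphs disappears.

Our matching uses no edges between clouds, but it does use their inner structure.
It would be interesting to find a similarly short reduction that treats a hard
Vertex Cover instance as a black box. We also do not know whether a proof of this
length can give the tight bound for bipartite graphs~\cite{DMM21}.

\end{document}
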